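# Estimation of the within-unit hazard ratio under finite follow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an event can recur, a Cox model stratified on the unit compares successive spells of the same unit and so controls for all of its stable characteristics. If follow-up ends at a fixed date, each spell is censored at a time that depends on the earlier ones, and the stratified partial likelihood estimator is inconsistent. This difficulty was raised by Chamberlain in 1985, and the available corrections need follow-up long enough to contain any pair of spells. We give a solution that allows short follow-up, a different baseline hazard for every unit, and any dependence between baseline hazard, covariates and length of follow-up. A third spell supplies a signed weight that restores the unobserved part of the risk set. The resulting estimating equation is exactly unbiased and yields a root-$n$ consistent estimator, in closed form for a binary exposure. The third spell cannot be dispensed with: under bounded follow-up, the effect of a binary exposure is identified throughout the model if and only if exposure can change before the last spell. We also obtain a closed-form estimator for exposures that switch in calendar time.

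***Keywords:*** Fixed effects; Gap times; Induced dependent censoring; Recurrent events; Stratified Cox model

## 1 Introduction

Relapses, hospital admissions and periods of unemployment often occur several times to the same person. Such data allow each person to serve as their own control. The standard tool is the proportional hazards model with a separate, unspecified baseline hazard for each unit, fitted by stratified partial likelihood (Holt and Prentice, 1974; Chamberlain, 1985; Ridder and Tunalı, 1999). Because the baseline may be related to exposure in any way, the method is widely used where confounding is a concern, notably in registry studies of medication (e.g. Lichtenstein et al., 2012).

Spells, however, occur one after another within a finite observation window. A long first spell leaves little or no time in which to observe the second. Chamberlain (1985) noted that this undermines the partial likelihood argument. Allison (1996) examined the consequences by simulation, and Van den Berg (2001) discusses censoring as a main limitation of fixed effects methods for durations. The closest earlier work is that of Horowitz and Lee (2004) and Lee (2008), who restore consistency by inverse probability of censoring weighting. They require the length of follow-up to be independent of the durations, possibly given covariates, and its support to cover that of the sum of two spells. The support condition fails whenever two spells together can outlast the study. To our knowledge, it has remained unknown whether the hazard ratio is even identified in that case.

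In this paper, we show that it is, provided the two spells being compared are followed by a third. We construct a bounded estimating function that has mean zero for every continuous baseline hazard and every length of follow-up. It involves no model for censoring, no nuisance estimate and no smoothing. We prove global identification and asymptotic normality. We then prove a converse: if exposure changes only in the last spell, an interval of hazard ratios can produce the same observed distribution. In particular, with two spells the support condition of the earlier methods cannot simply be removed. For a binary exposure, these results determine exactly which designs identify the hazard ratio.

Other approaches to successive spells concern different models. Wang and Chang (1999) and Huang and Chen (2003) use exchangeability of the spells to estimate marginal quantities, which excludes exposures that vary between spells. Chen, Wang and Huang (2004) make within-unit comparisons under proportionality of reverse-time hazards. Bonhomme, Dano and Graham (2025) allow covariates to respond to past spells in a model with a common baseline and a scalar unit effect. Our estimating function is a functional differencing restriction in the sense of Bonhomme (2012), here with an infinite-dimensional unit effect. Weights of both signs also appear in instrumental variable analysis (Abadie, 2003). In that setting, Wang et al. (2023) apply them to risk sets and express a hazard ratio as a ratio of two expectations.

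## 2 Background

### 2.1 Framework and notation

A unit passes through $J\ge2$ successive spells of lengths $T_1,\dots,T_J$, the first of which starts at time zero. Spell $j$ has covariates $X_j\in\mathbb R^p$, and follow-up ends at time $C$. The unit has its own cumulative baseline hazard $\Lambda$. This is an unobserved random function that is finite, continuous and nondecreasing, with $\Lambda(0)=0$. It may be bounded, so a spell may never end.

Write $U=(\Lambda,X_1,\dots,X_J,C)$. The joint distribution of $U$ is unrestricted. We work with the stratified Cox model

$$S_j(t):=P(T_j>t\mid U)=\exp\{-r_j\Lambda(t)\},\qquad r_j=\exp(\beta_0^\top X_j),\tag{1}$$

and put $F_j=1-S_j$. The target is $\beta_0$. When $X_j$ is a binary exposure, we denote it by $\psi$.

**Assumption 1 (Conditional independence):** $T_1,\dots,T_J$ are independent given $U$.

**Assumption 2 (Observation window):** We observe $C$, the times of all events in $[0,C]$, and the covariates of all spells that start in $[0,C]$.

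Model (1) and Assumption 1 are the conditions under which stratified partial likelihood is used with uncensored data. They let the covariates and $C$ depend on $\Lambda$, but not respond to the realized durations. The data consist of $n$ independent and identically distributed units, and $\mathbb P_n$ denotes the sample mean.

### 2.2 Stratified partial likelihood methods

For any two spells $k\ne l$, Assumption 1 gives

$$P(T_k<T_l,\ T_k\le y\mid U)=r_k\int_0^yS_kS_l\,d\Lambda .\tag{2}$$

The integral is symmetric in $k$ and $l$, so the odds that spell $k$ is the shorter one equal $r_k/r_l$. This is the basis of the partial likelihood.

To use (2), one must see that the second spell ended at duration $y$ while the first lasted longer than $y$. But a first spell that lasts longer than $y$ may also last longer than $C$, and then the second spell is never seen. That part of the risk set has zero probability of being observed, so inverse probability weights cannot recover it.

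The resulting bias can be large. Take $J=2$, $(X_1,X_2)=(0,1)$, $C=1$, $\Lambda(t)=\lambda t$ and a true hazard ratio of one. The partial likelihood estimate of the hazard ratio converges to

$$\frac{P(T_2<T_1,\ T_1+T_2\le1)}{P(T_1<T_2,\ 2T_1\le1)}=1-\frac{\lambda}{e^\lambda-1}.$$

This limit is $0.42$ at $\lambda=1$, and it tends to zero as events become rare.

## 3 Identification and estimation of the within-unit hazard ratio

Throughout this section, $J\ge3$.

### 3.1 Identification of the hazard ratio

We seek a substitute for the at-risk indicator $I(T_k>y)$ that vanishes unless spell $k$ has *ended* by $y$. Another spell $l$ of the same unit provides one. Define the signed weight

$$\omega_{kl}=\frac{r_l}{r_k}I(T_k<T_l)-I(T_l<T_k).$$

By (2),

$$E\{\omega_{kl}I(T_k\le y)\mid U\}=P(T_l<T_k,\ T_l\le y\mid U)-P(T_l<T_k\le y\mid U)=S_k(y)F_l(y).\tag{3}$$

The weight thus turns a failure indicator into an at-risk indicator, up to the unknown factor $F_l(y)$. That factor does not depend on $k$. If two spells are both weighted by means of the same third spell, it enters both sides of the comparison equally and causes no bias.

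For $j=1,\dots,J-2$, let $\tau_j=(C-T_1-\dots-T_{j-1})_+/3$ be one third of the follow-up left when spell $j$ starts. Put

$$\begin{aligned}
a_j&=I(T_{j+2}<T_j<T_{j+1}\le\tau_j),\\
b_j&=I(T_{j+2}<T_{j+1}<T_j\le\tau_j),\\
c_j&=I(T_j<T_{j+1}\le\tau_j,\ T_j<T_{j+2})-I(T_{j+1}<T_j\le\tau_j,\ T_{j+1}<T_{j+2}).
\end{aligned}$$

These variables are always observed. They vanish unless $T_j$ and $T_{j+1}$ are both at most $\tau_j$, which is known within time $2\tau_j$. In that case spell $j+2$ starts and can be followed for at least $\tau_j$. Our estimating function is

$$H_j(\beta)=\frac{e^{\beta^\top X_j}a_j-e^{\beta^\top X_{j+1}}b_j-e^{\beta^\top X_{j+2}}c_j}{e^{\beta^\top X_j}+e^{\beta^\top X_{j+1}}+e^{\beta^\top X_{j+2}}}.\tag{4}$$

It lies in $[-1,1]$ and never requires the covariates of a spell that has not started. For its root to be unique, the covariates must vary within units.

**Assumption 3 (Within-unit variation):** For every $\delta\ne0$ there is a $j\le J-2$ such that, with positive probability, $\Lambda(C/J)>0$ and the equation

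$$\delta^\top(X_{j+1}-X_{j+2})=q\,\delta^\top(X_j-X_{j+2})\tag{5}$$

has no solution $q>0$ with $\operatorname{sign}(q-1)=\operatorname{sign}(r_j-r_{j+1})$.

**Remark 1:** Equation (5) has no positive solution when $\delta^\top X_j\ne\delta^\top X_{j+1}$ and $\delta^\top X_{j+2}$ lies in the closed interval between them. Suppose $\Lambda(C/J)>0$ almost surely. Assumption 3 then holds for a binary exposure that can change before the last spell. It also holds if $(X_1,X_2,X_3)$ has a positive density on $O^3$ for some nonempty open set $O$.

Effects of spell number are allowed as well. Let $J=3$, and let $X_j$ consist of indicators of the second and third spells and a vector $W_j$ with nonzero coefficient. It suffices that $(W_1,W_2,W_3)$ has an everywhere positive density. If $\delta$ involves $W_j$, the preceding argument applies. If it does not, the two contrasts in (5) are constants, not both zero, whereas $r_1-r_2$ takes both signs.

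Write $V_j=(X_j,X_{j+1},X_{j+2})$.

**Theorem 1:** Under model (1) and Assumptions 1 and 2, $E\{H_j(\beta_0)\mid U\}=0$ for all $j\le J-2$. If Assumption 3 also holds, $\beta_0$ is identified as the only $\beta\in\mathbb R^p$ that satisfies

$$E\{H_j(\beta)\,e^{iu^\top V_j}\}=0\quad\text{for all }u\in\mathbb R^{3p}\text{ and all }j\le J-2.\tag{6}$$

### 3.2 A closed-form representation for a binary exposure

For a binary exposure, the numerator of (4) is linear in $e^\psi$. Define $K_1$ and $K_0$ by adding the following contributions over all $j\le J-2$ with $X_j\ne X_{j+1}$.

| $(X_j,X_{j+1},X_{j+2})$ | Contribution to $K_1$ | Contribution to $K_0$ |
|---|---|---|
| $(0,1,0)$ | $a_j-c_j$ | $b_j$ |
| $(0,1,1)$ | $a_j$ | $b_j+c_j$ |
| $(1,0,0)$ | $b_j+c_j$ | $a_j$ |
| $(1,0,1)$ | $b_j$ | $a_j-c_j$ |

**Theorem 2:** Let model (1) and Assumptions 1 and 2 hold with a binary exposure. Suppose that, with positive probability, $\Lambda(C/J)>0$ and $X_1,\dots,X_{J-1}$ are not all equal. Then $E(K_0)>0$ and

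$$\exp(\psi)=E(K_1)/E(K_0).\tag{7}$$

These results have two immediate extensions. First, the estimating function remains unbiased when covariates vary during a spell.

**Proposition 1:** Let $U$ contain locally bounded covariate paths $X_j(t)$, indexed by time since the start of spell $j$. Put $r_j(t)=\exp\{\beta_0^\top X_j(t)\}$ and replace (1) by $S_j(t)=\exp(-\int_0^tr_j\,d\Lambda)$. Evaluate the ratio $r_l/r_k$ in $\omega_{kl}$ at $T_k$. Then, under Assumption 1,

$$E\left\{\frac{\omega_{j,j+2}\,I(T_j<T_{j+1}\le\tau_j)}{r_{j+1}(T_{j+1})}-\frac{\omega_{j+1,j+2}\,I(T_{j+1}<T_j\le\tau_j)}{r_j(T_j)}\;\middle|\;U\right\}=0.$$

Second, absolute risks can be recovered. Without a model, the marginal distribution of the second spell is in general not identified under bounded follow-up (Lin, Sun and Ying, 1999). Under (1), an initial part of it is identified once $\beta_0$ is.

**Proposition 2:** Under model (1) and Assumptions 1 and 2, if $C\ge2t$ almost surely, then

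$$P(T_2\le t)=E\big[I(T_1<T_2)\{(r_2/r_1)I(T_1\le t)+I(T_2\le t)\}\big].$$

The variable inside the expectation is a function of $\beta_0$ and the observed data.

### 3.3 Estimation

For a binary exposure, (7) suggests

$$\widehat\psi=\log(\mathbb P_nK_1/\mathbb P_nK_0).\tag{8}$$

For general covariates, we apply to (6) the integrated moment criterion of Bierens (1982); see also Domínguez and Lobato (2004). With $k(v,v')=\exp(-|v-v'|^2/2)$, let $\widehat\beta$ minimize

$$Q_n(\beta)=\frac1{n^2}\sum_{j=1}^{J-2}\sum_{i,i'=1}^nH_{ij}(\beta)H_{i'j}(\beta)\,k(V_{ij},V_{i'j})$$

over a compact set $\Theta$. Write $\dot H_j$ for the gradient of $H_j$ at $\beta_0$, and put

$$g_j(v)=E\{\dot H_j\,k(v,V_j)\},\qquad\Gamma=\sum_jE\{g_j(V_j)\dot H_j^\top\}.$$

**Theorem 3:** (a) Under the conditions of Theorem 2, $\widehat\psi$ is asymptotically linear with influence function $(K_1-e^\psi K_0)/E(K_1)$.

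(b) Let model (1) and Assumptions 1–3 hold, let $E|X_j|<\infty$ for all $j$, and let $\beta_0$ be interior to $\Theta$. Then $\Gamma$ is positive definite, and $\widehat\beta$ is asymptotically linear with influence function $-\Gamma^{-1}\sum_jg_j(V_j)H_j(\beta_0)$.

Both estimators are therefore root-$n$ consistent and asymptotically normal. In each case, the sample second moment of the plug-in influence function consistently estimates the asymptotic variance.

**Remark 2:** Precision depends on how often units have repeated events. Take the design $(0,1,0)$ with $\psi=0$, and suppose $F_1(C/3)=\pi$ for all units. Then $E(K_1)=\pi^3/6$ and $E(K_1-K_0)^2=\pi^2$, so the asymptotic variance of $\sqrt n\,\widehat\psi$ is $36/\pi^4$. Large samples are needed when events are rare. In small samples, the ratio in (8) need not be positive.

## 4 Necessity of the third spell

Theorem 2 does not cover designs in which exposure changes only in the last spell. These include all designs with $J=2$. We now show that no method can cover them. Let $\mathcal L$ be the set of cumulative hazards with a positive continuous derivative on $[0,\bar c]$, where $\bar c<\infty$.

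**Theorem 4:** Let model (1) and Assumptions 1 and 2 hold with $J\ge2$, $(X_1,\dots,X_J)=(0,\dots,0,1)$ and $C\le\bar c$. Fix $\psi_0$ with $e^{\psi_0}\notin\{1,\dots,J-1\}$, a distribution $\mu_*$ on $\mathcal L$, and $\varepsilon\in(0,1)$. Then there are an open interval $\Psi\ni\psi_0$ and distributions $\mu_\psi$ on $\mathcal L$, $\psi\in\Psi$, such that:

(i) $\mu_{\psi_0}\ge(1-\varepsilon)\mu_*$;

(ii) if the log hazard ratio is $\psi$ and $\Lambda\sim\mu_\psi$ independently of $C$, the distribution of the observed data is the same for all $\psi\in\Psi$.

By (i), identification fails within any total variation neighbourhood of any distribution of baseline hazards. Combining Theorems 2–4 gives a complete answer for binary exposures.

**Corollary 1:** Fix the distribution of $(X_1,\dots,X_J,C)$, with binary exposures and $0<C\le\bar c$. Consider model (1) under Assumptions 1 and 2, with $\Lambda\in\mathcal L$. Then $\psi$ is identified at every distribution in the model if and only if

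$$P(X_1=\dots=X_{J-1})<1.$$

When this holds, (8) is root-$n$ consistent throughout the model. When it fails, no estimator is consistent throughout the model.

## 5 Application to exposures that switch in calendar time

In studies of medication, exposure usually changes on a given date rather than at the start of a spell. Let $X(s)\in\{0,1\}$ be the observed exposure at time $s$, and let $U=(\Lambda,X(\cdot),C)$. Spells now follow one another without limit. Given $U$ and the past, a spell that starts at time $s$ has cumulative hazard

$$\int_0^te^{\psi X(s+v)}\,d\Lambda(v).\tag{9}$$

The exposure of each spell depends on the earlier durations, so Section 3 does not apply directly. A further weight deals with this, and a single switch turns out to be enough.

Call a unit *eligible* if there are $\sigma$ and $h>0$, with $h\le\sigma\le C-3h$, such that $X$ takes one value on $(\sigma-h,\sigma)$ and the other on $(\sigma,\sigma+3h)$. Choose $\sigma$ and $h$ as functions of $(X(\cdot),C)$. Set $K_+=K_-=0$ if the unit is not eligible or if no spell starts in $[\sigma-h,\sigma)$. Otherwise, use the following notation.

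- The first spell to start in $[\sigma-h,\sigma)$ starts at $\sigma-\ell$ and has length $T$. Put $Y=\min(T,\ell)$ and $\Delta=I(T\le\ell)$.
- The spell in progress at $\sigma$ has lasted for time $A$ by then, and its full length is $R_0$.
- The next two spells have lengths $R_1$ and $R_2$.

Define

$$\begin{aligned}
K_+&=I(h<R_0\le2h)\,I(R_1\le Y)\,I(R_2>A),\\
K_-&=\Delta\,\{I(h<R_0\le2h)\,I(R_1>A)-K_+\}.
\end{aligned}$$

Since $A\le h$ and $Y\le h$, both are determined by time $\sigma+3h$. The probability of $\{h<R_0\le2h\}$ depends on the past through $A$. Requiring a later spell to outlast $A$ cancels this dependence exactly. Put $(K_1,K_0)=(K_+,K_-)$ if exposure begins at $\sigma$, and $(K_1,K_0)=(K_-,K_+)$ otherwise.

**Theorem 5:** Under model (9), suppose that with positive probability a unit is eligible and its $\Lambda$ is strictly increasing. Then, with these definitions of $K_1$ and $K_0$, we have $E(K_0)>0$, and both (7) and the conclusion of Theorem 3(a) hold.

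## 6 Discussion

We have shown that finite follow-up does not prevent root-$n$ estimation in the Cox model with unit-specific baseline hazards. For a binary exposure, we have found exactly which sequences of spells allow it. Several questions remain. First, our estimators use only part of the window, and we make no claim of efficiency. Second, for non-binary covariates we have shown Assumption 3 to be sufficient but not necessary. Third, like stratified partial likelihood itself, our approach does not allow exposure to respond to the realized durations. Fourth, Theorem 5 uses an abrupt switch, and exposures that vary smoothly in calendar time need a different argument.

---

# Supplementary Material

## S1 Proof of Theorem 1

Fix $j$ and condition on $U$ and $T_1,\dots,T_{j-1}$, so that $\tau=\tau_j$ is fixed. Relabel spells $j,j+1,j+2$ as $1,2,3$ and drop the index $j$. From the definitions,

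$$r_3c-r_1a+r_2b=r_1\omega_{13}I(T_1<T_2\le\tau)-r_2\omega_{23}I(T_2<T_1\le\tau).$$

Since $T_2$ is independent of $(T_1,T_3)$, equation (3) shows that the first term on the right has conditional mean

$$r_1\int_0^\tau S_1F_3\,dF_2=r_1r_2\int_0^\tau S_1S_2F_3\,d\Lambda.$$

By symmetry, the second term has the same mean. This proves the first claim.

For the second claim, put $z=\Lambda(\tau)$. Under the same conditioning, $a$ has mean

$$\int_{0<x<y<w<z}r_1r_2r_3\,e^{-r_3x-r_1y-r_2w}\,dx\,dy\,dw,$$

and the mean of $b$ is obtained by exchanging $r_1$ and $r_2$. The ratio of the two integrands is $e^{(r_1-r_2)(w-y)}$. Both means vanish if $z=0$. If $z>0$, both are positive and their difference has the sign of $r_1-r_2$.

On $\{\Lambda(C/J)>0\}$ we have $P(z>0\mid U)>0$. Indeed, with positive probability all $j-1$ earlier spells are at most $C/J$, and then $\tau\ge(J-j+1)C/(3J)\ge C/J$. Let $\alpha=E(a\mid V)$ and $\gamma=E(b\mid V)$. It follows that, almost surely on $\{\Lambda(C/J)>0\}$, both are positive and

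$$q_0:=\frac{r_1\alpha}{r_2\gamma}\quad\text{satisfies}\quad\operatorname{sign}(q_0-1)=\operatorname{sign}(r_1-r_2).\tag{S1}$$

Let $\beta=\beta_0+\delta$ and $s_k=e^{\delta^\top X_k}$. The first claim gives $r_3E(c\mid V)=r_1\alpha-r_2\gamma$. Hence

$$E\{H(\beta)\mid V\}=\frac{(s_1-s_3)r_1\alpha-(s_2-s_3)r_2\gamma}{s_1r_1+s_2r_2+s_3r_3}.\tag{S2}$$

By uniqueness of Fourier transforms, (6) holds if and only if (S2) vanishes almost surely for every $j$. In that case $s_2-s_3=q_0(s_1-s_3)$ almost surely on $\{\Lambda(C/J)>0\}$.

There are then two possibilities. Either $s_1=s_2=s_3$, or $s_1$ and $s_2$ lie strictly on the same side of $s_3$. In the latter case, $s_2$ is farther from $s_3$ than $s_1$ is, equally far, or nearer, according as $q_0>1$, $q_0=1$ or $q_0<1$. Taking logarithms preserves these orderings. So (5) has a solution $q>0$ with $\operatorname{sign}(q-1)=\operatorname{sign}(r_1-r_2)$. As this holds for every $j$, Assumption 3 forces $\delta=0$. ∎

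## S2 Proof of Theorem 2

Inspection of the four rows of the table gives

$$e^\psi K_0-K_1=\sum_{j=1}^{J-2}(X_j-X_{j+1})(r_ja_j-r_{j+1}b_j-r_{j+2}c_j).$$

By Theorem 1, each summand has mean zero given $U$. So for each $j$, the conditional mean of the contribution to $K_1$ is $e^\psi$ times that of the contribution to $K_0$.

In every row, one of the two contributions is $a_j$ or $b_j$. Both conditional means are therefore nonnegative. By Section S1, they are positive when $\Lambda(C/J)>0$. Summing over $j$ and taking expectations completes the proof. ∎

## S3 Proofs of Propositions 1 and 2

With time-varying covariates,

$$E\left\{\frac{r_l(T_k)}{r_k(T_k)}I(T_k<T_l,\ T_k\le y)\;\middle|\;U\right\}=\int_0^yr_lS_kS_l\,d\Lambda=P(T_l<T_k,\ T_l\le y\mid U),$$

so (3) still holds. Given $U$ and the earlier spells, each of the two terms in Proposition 1 then has mean $\int_0^{\tau_j}S_jS_{j+1}F_{j+2}\,d\Lambda$.

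For Proposition 2, split $\{T_2\le t\}$ according to which of the first two spells is shorter. By (2),

$$P(T_2<T_1,\ T_2\le t\mid U)=(r_2/r_1)\,P(T_1<T_2,\ T_1\le t\mid U),$$

which gives the formula. The variable in the formula vanishes unless $T_1\le t$, and in that case the second spell can be followed for time $t$. ∎

## S4 Proof of Theorem 3

Since $K_0$ and $K_1$ are bounded, part (a) and consistency of its variance estimator follow from the central limit theorem, the delta method and the law of large numbers.

For (b), let $\mathcal H$ be the space of functions $\mathbb R^{3p}\to\mathbb C^{J-2}$ that are square integrable under the standard normal distribution. Give it the real part of the usual inner product. Let $M_n(\beta)\in\mathcal H$ have components $u\mapsto\mathbb P_nH_j(\beta)e^{iu^\top V_j}$, and let $M(\beta)$ be its mean. Then $Q_n=\|M_n\|^2$.

Each $H_j$ is bounded by one, and its gradient is continuous and bounded by $2\max_l|X_l|$. The uniform law of large numbers in a separable Hilbert space gives $M_n\to M$ and $\dot M_n\to\dot M$ uniformly on $\Theta$, almost surely, with continuous limits. By Theorem 1, $M$ vanishes only at $\beta_0$. Hence $\widehat\beta\to\beta_0$.

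The matrix $\Gamma$ is the Gram matrix of the components of $\dot M(\beta_0)$. Suppose $\delta^\top\Gamma\delta=0$. Then $E(\delta^\top\dot H_j\mid V_j)=0$ for every $j$. Differentiating (S2) at $\beta_0$ gives, in the notation used there,

$$\delta^\top(X_1-X_3)\,r_1\alpha=\delta^\top(X_2-X_3)\,r_2\gamma.$$

So $q_0$ solves (5). By (S1) and Assumption 3, $\delta=0$. Thus $\Gamma$ is positive definite.

With probability tending to one, $\langle\dot M_n(\widehat\beta),M_n(\widehat\beta)\rangle=0$. Moreover,

$$M_n(\widehat\beta)=M_n(\beta_0)+\{\dot M(\beta_0)+o_p(1)\}^\top(\widehat\beta-\beta_0),\qquad E\|M_n(\beta_0)\|^2\le J/n.$$

Therefore

$$\sqrt n(\widehat\beta-\beta_0)=-\Gamma^{-1}\sqrt n\,\langle\dot M(\beta_0),M_n(\beta_0)\rangle+o_p(1).$$

The inner product equals $\mathbb P_n\sum_jg_j(V_j)H_j(\beta_0)$, as required.

Finally, the plug-in estimate of $g_j$ has error at most $\|\dot M_n(\widehat\beta)-\dot M(\beta_0)\|=o_p(1)$, uniformly in $v$. The Gram matrix of $\dot M_n(\widehat\beta)$ converges to $\Gamma$, and $\mathbb P_n|H_j(\widehat\beta)-H_j(\beta_0)|=o_p(1)$. As $g_j$ and $H_j$ are bounded, the variance estimator is consistent. ∎

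## S5 Proof of Theorem 4

We first show that signed mixtures over baseline hazards can imitate any change in the hazard ratio. We then make the mixtures nonnegative.

Rescale time so that $\bar c=1$, and write $m=J-1$ and $\rho=e^\psi$. For a baseline with hazard $\lambda\in L^1[0,1]$, let $f_\rho=\rho\lambda e^{-\rho\Lambda}$. Define $p_\rho(\Lambda)=(p^0,\dots,p^J)$ by

$$p^0=1,\qquad p^j=f_1^{\otimes j}\quad(1\le j\le m),\qquad p^J=f_1^{\otimes m}\otimes f_\rho.$$

For a distribution $\mu$ on $\mathcal L$, let $p_\rho(\mu)=\int p_\rho(\Lambda)\,d\mu(\Lambda)$. This determines the distribution of the data. Indeed, given $C=c$, the density of exactly $j<J$ completed spells with lengths $t=(t_1,\dots,t_j)$ is

$$p^j(t)-\int_0^{c-t_1-\dots-t_j}p^{j+1}(t,s)\,ds,\qquad t_1+\dots+t_j\le c,$$

and for $j=J$ it is $p^J(t)$.

Let $\mathcal B$ be the Banach space of tuples $(p^0,\dots,p^J)$ in which $p^0\in\mathbb R$ and $p^j\in L^1([0,1]^j)$ is symmetric in its first $\min(j,m)$ arguments. Its norm is the sum of the component norms. The dual space consists of tuples $\phi=(\phi_0,\dots,\phi_J)$ of bounded functions with the same symmetries, normed by $\max_j\|\phi_j\|_\infty$.

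**Lemma S1:** Let $L,m\ge0$ be integers, and let $\rho>0$ with $\rho\notin\{1,\dots,m\}$. For $1=y_0>y_1>\dots>y_L>0$, put $w_l=y_{l-1}-y_l$. Let $k=(k_1,\dots,k_L)$ range over vectors of nonnegative integers, with sum $|k|$. The following functions of $(y_1,\dots,y_L)$ are together linearly independent:

$$\prod_hw_h^{k_h},\qquad|k|\le m;\tag{S3}$$

$$\prod_{h\ne l}w_h^{k_h}\int_{y_l}^{y_{l-1}}(y_{l-1}-v)^i(v-y_l)^{k_l-i}v^{\rho-1}\,dv,\qquad|k|=m,\ 1\le l\le L,\ 0\le i\le k_l.\tag{S4}$$

*Proof.* We use induction on $L$, for all $m$ at once. For $L=0$ there is only the constant function. Let $L\ge1$, suppose a linear combination vanishes, and write $x=y_{L-1}$ and $y=y_L$.

As functions of $y$, the terms (S3) and the terms (S4) with $l<L$ are polynomials of degree at most $m$. For $l=L$ and $d=k_L$, split the integral as $\int_0^x-\int_0^y$. The first part is again such a polynomial. The second equals $y^\rho P_{d,i}(x,y)$, where

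$$P_{d,i}(x,y)=y^{d-i}\int_0^1(x-yt)^i(t-1)^{d-i}t^{\rho-1}\,dt.$$

This polynomial is homogeneous of degree $d$, and the lowest power of $y$ in it is exactly $d-i$. The $P_{d,i}$ are therefore linearly independent.

The exponents $\rho,\rho+1,\dots$ all differ from $0,\dots,m$, and distinct powers of $y$ are linearly independent. So the terms carrying $y^\rho$ cancel among themselves:

$$\sum_{d,i}G_{d,i}(w_1,\dots,w_{L-1})\,P_{d,i}(x,y)=0.$$

Here $G_{d,i}$ is the homogeneous polynomial of degree $m-d$ formed from the coefficients of the terms (S4) with $l=L$, $k_L=d$ and the given $i$.

The left side is homogeneous of degree $m$ in $(w_1,\dots,w_{L-1},x,y)$. It vanishes on a relatively open subset of the hyperplane $w_1+\dots+w_{L-1}+x=1$, hence on an open cone, hence identically. Thus every $G_{d,i}$ is zero, and all terms with $l=L$ have zero coefficients.

What remains is a polynomial in $w_L$. Its coefficient of $w_L^d$ is a linear combination of the functions (S3) and (S4) for the pair $(L-1,m-d)$. By induction, all remaining coefficients vanish. ∎

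The next lemma reduces arbitrary functions of the durations to functions of their order. Ramsey's theorem is a known device for such reductions (e.g. Moran, Snir and Manber, 1985). We use its product form (Graham, Rothschild and Spencer, 1990), which gives the following. For any $L$, $J$, $N$ and any finite number of colours, there is an $N'$ with this property. Take $L$ disjoint sets of size $N'$, and colour all subsets of their union that have at most $J$ elements. Then one can retain $N$ elements of each set so that the colour of a subset of retained elements depends only on how many elements it takes from each set.

**Lemma S2:** Let $\rho>0$ with $\rho\notin\{1,\dots,m\}$. There is a constant $B$ such that every $p\in\mathcal B$ can be written as $\sum_{i\ge1}\xi_i\,p_\rho(\Lambda_i)$, with $\Lambda_i\in\mathcal L$ and $\sum_i|\xi_i|\le B\|p\|$.

*Proof.* It suffices to find $\kappa>0$ such that

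$$\sup_{\Lambda\in\mathcal L}|\langle\phi,p_\rho(\Lambda)\rangle|\ge\kappa\quad\text{whenever }\|\phi\|=1.\tag{S5}$$

By the Hahn–Banach theorem, the closed absolutely convex hull of the $p_\rho(\Lambda)$ then contains the ball of radius $\kappa$. So any $p$ lies within $\|p\|/2$ of a finite combination with $\sum|\xi_i|\le\|p\|/\kappa$. Iterating on the remainder gives the lemma with $B=2/\kappa$.

The map $\lambda\mapsto p_\rho(\Lambda)$ is continuous from $L^1$ to $\mathcal B$. In proving (S5), we may therefore use any nonnegative integrable hazard. If $|\phi_0|=1$, take $\lambda=0$. Otherwise $\|\phi_L\|_\infty=1$ for some $1\le L\le J$. Choose versions of the $\phi_j$ that are bounded by one and have the stated symmetries everywhere.

*Step 1: types.* Consider $L$ disjoint intervals in $(0,1)$, ordered from left to right, and a tuple $(t_1,\dots,t_j)$ of distinct points in their union. For $j\le m$, its *type* is the vector $k$ counting its points in each interval. For $j=J$, its type is $(k,l,i)$. Here $k$ counts the first $m$ points, $l$ is the interval containing $t_J$, and $i$ is the number of points that precede $t_J$ in that interval.

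Suppose $\lambda$ vanishes outside the intervals and $e^{-\Lambda}$ falls from $y_{l-1}$ to $y_l$ across interval $l$. On $\{T_j\le1\}$, the variable $e^{-\Lambda(T_j)}$ has density $1$ for $j\le m$ and density $\rho v^{\rho-1}$ for $j=J$. So the probability $\pi_\theta(y)$ that $(T_1,\dots,T_j)$ has type $\theta$ is a positive constant times the corresponding function (S3) or (S4). By Lemma S1 and equivalence of norms in finite dimensions, there is a $\kappa_0>0$, depending only on $J$ and $\rho$, such that

$$\sup_y\Big|\sum_\theta\zeta_\theta\pi_\theta(y)\Big|\ge\kappa_0\max_\theta|\zeta_\theta|\quad\text{for all real }(\zeta_\theta).\tag{S6}$$

*Step 2: points on which $\phi$ nearly depends only on type.* Fix an integer $N\ge J$. Colour a set of $j\le m$ points by $\lfloor N\phi_j\rfloor$. Colour a set of $J$ points by the list of values $\lfloor N\phi_J\rfloor$ obtained by taking its smallest, second smallest, …, largest point as the last argument. The number of colours is bounded in terms of $N$ and $J$. Let $N'$ be given by Ramsey's theorem.

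Choose a density point of $\{|\phi_L|>1/2\}$ with distinct coordinates in $(0,1)$. Centre $L$ disjoint intervals of equal length at these coordinates. Make them so short that $|\phi_L|\le1/2$ on a fraction less than $(N')^{-L}$ of the resulting cube. Draw $N'$ independent uniform points from each interval.

By the union bound, with positive probability $|\phi_L|>1/2$ at every point of the cube formed from these draws. Almost surely, the draws are distinct, and every $j$-tuple of distinct draws is a Lebesgue point of $\phi_j$, for each $j$. Fix draws with all these properties, and retain $N$ in each interval by Ramsey's theorem.

For each type $\theta$, let $\zeta_\theta$ be the value of $\phi$ at one retained tuple of that type. The values at all other such tuples are within $1/N$ of $\zeta_\theta$, and $\max_\theta|\zeta_\theta|>1/2$.

*Step 3: a baseline concentrated near these points.* Given $y$, let $\lambda$ be constant on a cell of length $\delta$ centred at each retained point, and zero elsewhere. Choose the constants so that $e^{-\Lambda}$ falls by $w_l/N$ across each cell in interval $l$. We have

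$$\langle\phi,p_\rho(\Lambda)\rangle=\phi_0+\sum_{j=1}^JE\{\phi_j(T_1,\dots,T_j)\,I(T_1,\dots,T_j\le1)\}.$$

An unexposed spell ends in any given cell with probability at most $1/N$. Every pair of spells includes an unexposed one. Hence the probability that some two spells end in the same cell is at most $J^2/(2N)$.

Outside that event, the Lebesgue point property lets us replace each $\phi_j$ by its value at the cell centres. The error is $o(1)$ as $\delta\to0$, because the density of each spell is $O(1/\delta)$. Consequently,

$$\limsup_{\delta\to0}\Big|\langle\phi,p_\rho(\Lambda)\rangle-\sum_\theta\zeta_\theta\pi_\theta(y)\Big|\le\frac{J(1+J^2)}N$$

for every $y$. By (S6), the supremum in (S5) is at least $\kappa_0/2-J(1+J^2)/N$. Letting $N\to\infty$ proves (S5) with $\kappa=\min(1,\kappa_0/2)$. ∎

*Completion of the proof.* Put $\rho_0=e^{\psi_0}$ and $\rho=\rho_0(1+x)$ with $|x|<1$. Then $f_\rho=f_{\rho_0}(1+x)e^{-x\rho_0\Lambda}$, and $\int_0^1f_{\rho_0}(\rho_0\Lambda)^s\le s!$ for every integer $s\ge0$. Expanding the exponential gives, for every distribution $\mu$ on $\mathcal L$,

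$$p_\rho(\mu)=p_{\rho_0}(\mu)+\sum_{s\ge1}x^sd_s(\mu),\qquad d_s(\mu)\in\mathcal B,\quad\|d_s(\mu)\|\le2.$$

Let $\mathcal M$ be the set of all distributions on $\mathcal L$, regarded simply as an index set. Let $\ell^1(\mathcal M)$ be the space of absolutely summable real functions on it, with unit vectors $e_\mu$. Extend $p_\rho$ and $d_s$ linearly to $\ell^1(\mathcal M)$.

Apply Lemma S2 at $\rho_0$ to each $d_s(\mu)$. This defines, column by column, matrices $D_s$ on $\ell^1(\mathcal M)$ with $\|D_s\|\le2B$ and $p_{\rho_0}D_s=d_s$. Therefore

$$p_\rho=p_{\rho_0}\{I+D(x)\},\qquad D(x)=\sum_{s\ge1}x^sD_s.\tag{S7}$$

Let $|D_s|$ be the matrix of absolute entries. Choose $\eta\in(0,1)$ so small that $\bar D=\sum_{s\ge1}\eta^s|D_s|$ has norm at most $\varepsilon/2$. Define

$$\nu=\sum_{k\ge0}(2\bar D)^ke_{\mu_*}.$$

Then $\nu\ge e_{\mu_*}$, $\|\nu\|\le1/(1-\varepsilon)$ and $\bar D\nu\le\nu/2$. For $|x|\le\eta$, put $\nu_x=\sum_{k\ge0}\{-D(x)\}^k\nu$. Entry by entry,

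$$|\nu_x-\nu|\le\sum_{k\ge1}\bar D^k\nu\le\sum_{k\ge1}2^{-k}\nu=\nu,$$

so $\nu_x\ge0$.

By (S7), $p_\rho(\nu_x)=p_{\rho_0}(\nu)$. The zeroth component of this equation shows that $\nu_x$ and $\nu$ have the same total mass. For $\psi=\psi_0+\log(1+x)$ with $|x|<\eta$, the mixture

$$\mu_\psi=\|\nu\|^{-1}\sum_{\mu\in\mathcal M}\nu_x(\mu)\,\mu$$

is therefore a distribution on $\mathcal L$, and $p_{e^\psi}(\mu_\psi)$ does not depend on $\psi$. This proves (ii). Finally, $\mu_{\psi_0}\ge\mu_*/\|\nu\|\ge(1-\varepsilon)\mu_*$, which is (i). ∎

## S6 Proof of Corollary 1

If $P(X_1=\dots=X_{J-1})<1$, then $J\ge3$. Theorems 2 and 3(a) apply because $\Lambda(C/J)>0$.

Otherwise, at most four exposure sequences occur. Work with $\widetilde\Lambda=e^{\psi X_1}\Lambda$, which also ranges over $\mathcal L$, and take it to be independent of $C$ given the sequence. Relative to $\widetilde\Lambda$, the first $J-1$ spells have hazard ratio one, and the last has hazard ratio $1$, $e^\psi$ or $e^{-\psi}$.

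For a constant sequence, fix any distribution of $\widetilde\Lambda$. For $(0,\dots,0,1)$ and $(1,\dots,1,0)$, apply Theorem 4 at the hazard ratios $3/2$ and $2/3$ respectively. All $\psi$ near $\log(3/2)$ are then compatible with one observed distribution. No estimator can be consistent at all of them. ∎

## S7 Proof of Theorem 5

Condition on $U$ for an eligible unit. Let $r_-$ and $r_+$ be the values of $e^{\psi X}$ just before and just after $\sigma$. Put $S_\pm=e^{-r_\pm\Lambda}$, $F_\pm=1-S_\pm$ and $\gamma=S_+(h)-S_+(2h)$.

Condition also on the history up to $\sigma$, on the event that a spell starts in $[\sigma-h,\sigma)$. This fixes $\ell$, $Y$, $\Delta$ and $A$. The remaining events in the definitions of $K_\pm$ concern only times in $(\sigma,\sigma+3h]$. Since $A\le h$, the event $\{h<R_0\le2h\}$ has conditional probability $\gamma/S_+(A)$. The requirement that a later spell outlast $A$ contributes a factor $S_+(A)$. The conditional means of $K_+$ and $K_-$ are therefore

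$$\gamma F_+(Y)\qquad\text{and}\qquad\gamma\Delta S_+(Y).$$

Now condition only on $U$ and the history up to the stopping time $\sigma-\ell$. Up to duration $\ell$, the spell $T$ has survival function $S_-$. The two means become

$$\gamma\int_0^\ell S_-\,dF_+=r_+\gamma\int_0^\ell S_-S_+\,d\Lambda,\qquad\gamma\int_0^\ell S_+\,dF_-=r_-\gamma\int_0^\ell S_-S_+\,d\Lambda.$$

For either direction of the switch, it follows that $E(K_1\mid U)=e^\psi E(K_0\mid U)\ge0$. The same holds trivially for units that are not eligible.

If $\Lambda$ is strictly increasing, then $\gamma$ and the integral are positive, and a spell starts in $[\sigma-h,\sigma)$ with positive probability. Hence $E(K_0)>0$ and (7) holds. Since $K_0$ and $K_1$ are bounded, the proof of Theorem 3(a) applies unchanged. ∎
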